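# Binding and line width of the amplitude mode in a confined fermionic superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude mode of a fermionic superfluid lies at the edge of the pair-breaking continuum. An experiment on a strongly confined Fermi gas found that it can move below this edge and become narrow, but the accompanying effective field theory has no continuum and cannot predict when this happens. Here we address the question in microscopic time-dependent mean-field theory, keeping all trap levels and a self-consistent order parameter profile. We derive a counting rule for in-gap modes that holds at any coupling. It implies that a mode is bound whenever the even and odd quasiparticle gaps cross, and such a crossing must occur at every filling used in the experiment. At weak coupling we solve the problem in closed form. A subband just above the Fermi level binds the amplitude mode by a finite fraction of the gap, however weak the attraction. Once this subband is occupied, the bound mode gives way to an intersubband resonance with a universal quality factor $Q\approx4.6$. At low density, a mode is bound only if the dimer binding energy exceeds twice the level spacing.

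---

In Bardeen-Cooper-Schrieffer (BCS) theory, the amplitude of the order parameter oscillates at $2\Delta$, exactly where pairs begin to break [1]. The mode is therefore marginal, and in a strictly two-dimensional gas it does not become a bound state [2]. Confinement to a layer of finite thickness splits the fermions into subbands, which changes the static pairing properties [3–5]. It could equally tip the marginal mode into or out of the continuum.

Cabrera *et al.* [6] probed this by modulating the transverse trap frequency $\omega_z$ of a $^6$Li superfluid. Their resonance follows $2\Delta$ in the BCS regime, drops below the continuum and narrows at stronger coupling, and tends to $2\omega_z$ in the regime of Bose-Einstein condensation (BEC). They reproduced its frequency with a bosonic two-mode equation that mixes the trap levels $n_z=0$ and $2$. That equation contains no fermionic excitations, so it leaves two questions open: when is the mode bound, and what sets its width when it is not?

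Previous work found in-gap amplitude modes for energy-dependent pairing interactions [7], discrete shells [8], strong correlations [9] and quantum fluctuations [10]. In the last case, the relative binding vanishes at weak coupling. With two Fermi surfaces of unequal gap, there is no sharp amplitude mode [11], and the Leggett mode [12] can become a resonance between the two gaps [13,14]. Here we determine what happens in the harmonically confined gas, whose only parameters are the filling and the dimer binding energy. We find that the level $n_z=1$ plays a decisive role. Parity excludes it from the bosonic model, but two fermions in this level form an even pair.

We consider a balanced gas with contact attraction at zero temperature and set $\hbar=m=1$. As in Ref. [6], $E_F=2\pi n_{\rm 2D}$, with $n_{\rm 2D}$ the density per spin state. The binding energy of the confined dimer is $E_b$. Quasiparticles $(u_j,v_j)$ with in-plane momentum $k$ and energy $E_j>0$ are eigenstates of

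$$
H_k=\Big[\tfrac12\big(k^2-\partial_z^2+\omega_z^2z^2-\omega_z\big)-\mu\Big]\sigma_z+\Delta(z)\sigma_x . \tag{1}
$$

The continuum starts at $2E_g$, where $E_g=\min_{j,k}E_j$.

Trap modulation excites fluctuations $\delta\Delta=p(z)e^{-i\omega t}+q(z)e^{i\omega t}$ that are even in $z$. Their Gaussian kernel [15] is

$$
M_\omega(p,q)=\int\frac{p^2+q^2}{g}\,dz-\sum_{k,j,l}\left[\frac{X_{jl}^2}{E_j+E_l-\omega}+\frac{Y_{jl}^2}{E_j+E_l+\omega}\right], \tag{2}
$$

where $g>0$ is the bare attraction and

$$
X_{jl}=\int(p\,u_ju_l-q\,v_jv_l)\,dz,\qquad Y_{jl}=\int(q\,u_ju_l-p\,v_jv_l)\,dz .
$$

An *in-gap mode* is a null vector of $M_\omega$ with $0<\omega<2E_g$. All results below are statements about this theory and are derived in the Supplementary Material.

Our first result counts the in-gap modes. Let $W$ be the span of the vectors $(u^2,-v^2)$ of all quasiparticle states with energy $E_g$. Let $n_*$ be the number of negative directions of $M_{2E_g}$ orthogonal to $W$. At any density and coupling, the number of in-gap modes is

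$$
\mathcal N=\dim W-1+n_* . \tag{3}
$$

Each independent threshold thus binds one mode, and the Goldstone mode uses up one of them.

Confinement supplies a second threshold, because even and odd quasiparticles do not mix. If their gaps coincide, then $\dim W\ge2$ and a mode is bound. For $\omega_z<E_F<3\omega_z$, the odd gap is the smaller one in the BCS limit, and the even gap is the smaller one in the BEC limit. **At every such filling the two gaps therefore cross, and an in-gap mode exists in an interval of couplings around the crossing.** No expansion in the interaction is made at the crossing. The range includes all fillings of Ref. [6], $1.25\le E_F/\omega_z\le2.03$.

To find the character of the mode, we turn to weak coupling and $0<\mu<2\omega_z$. Let $\Delta_j$ be the gap of subband $j$, let $L=\ln(\omega_z/\Delta_0)\gg1$, and put $w=\omega/2$. With $E=\sqrt{\xi^2+\Delta_j^2}$, define

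$$
I_j=\int_{j\omega_z-\mu}^\infty\frac{d\xi}{E(E^2-w^2)},\qquad
J_j=\int_{j\omega_z-\mu}^\infty\frac{\xi\,d\xi}{E(E^2-w^2)},
$$

$$
b_j=\Delta_j^2I_j,\qquad
\mathcal A=\sum_{j=0,1}(\Delta_j^2-w^2)\,b_j,\qquad
\mathcal B=b_0+b_1,\qquad
\mathcal C=\sum_{j=0,1}\Delta_j^2J_j .
$$

Suppose that subband 1 is occupied or lies within a few $\Delta_0$ of the Fermi level. To leading order in $1/L$, and up to a real background, the trap modulation susceptibility is then

$$
\chi(\omega)\propto\frac{b_0b_1}{\mathcal B}+\frac{b_0^2\,\mathcal C^2}{\mathcal B\,(\mathcal A\mathcal B+\mathcal C^2)} . \tag{4}
$$

Consider first a small detuning $\delta=\omega_z-\mu$, of order $\Delta_0$. The gap ratio then takes the universal value $\Delta_1/\Delta_0=(\sqrt{57}-5)/4\approx0.637$. Since $\Delta_1<\Delta_0$, the nearly empty subband contributes negatively to $\mathcal A$ near $\omega=2\Delta_0$ and pulls the mode out of the continuum. It plays the role that an energy-dependent interaction plays in Ref. [7]. At weak coupling there is exactly one in-gap mode if

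$$
0.59\,\Delta_0<\omega_z-\mu<\omega_z\sqrt{\frac{3}{512\,\tau L}},\qquad \tau\approx0.017, \tag{5}
$$

and none otherwise. Both edges are given to leading order as $L\to\infty$.

The even and odd gaps cross inside this window, at $\delta=0.77\Delta_0$. There the mode has $\omega=0.987\times2\Delta_0$. The binding is shallow, but it remains a fixed fraction of the gap as the attraction vanishes. The phase oscillation is only 6% of the relative amplitude oscillation, so this is an almost pure amplitude mode. Its pole in Eq. (4) has a nonzero residue, which makes it visible in trap modulation.

We next address the line width. At the experimental fillings, two subbands are occupied in the BCS limit and no mode is bound. The gap ratio becomes $\Delta_1/\Delta_0=(\sqrt{17}-1)/4\approx0.781$, and $\mathcal C$ is negligible. The energy deposited in a fixed number of modulation periods is

$$
R(\omega)\propto\operatorname{Im}\frac1{\gamma(\omega/2\Delta_0)+\gamma(\omega/2\Delta_1)},\qquad
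\gamma(x)=\frac{x\sqrt{1-x^2}}{\arcsin x}, \tag{6}
$$

evaluated at $\omega+i0$. This functional form is known from two-band Raman scattering [13,14], but here the harmonic trap fixes all its parameters. The line starts at $2\Delta_1$ and peaks at $0.94\times2\Delta_0$, which is 1.20 times the onset. Its peak frequency divided by its full width at half maximum is

$$
Q\approx4.6 \tag{7}
$$

for every $\omega_z<E_F<3\omega_z$.

In this limit, the resonance near $2\Delta$ is a transfer of pairs between subbands, rather than the pure amplitude oscillation of the bosonic model. A broad line at weak coupling, followed by a bound mode at stronger coupling, matches the observed rise of $Q$ to $15\pm2$ [6].

Finally, consider $E_F\to0$ at fixed $E_b$. There is no in-gap mode for $E_b<2\omega_z$, and a bound breathing mode at $2\omega_z$ for $E_b>2\omega_z$. In a dilute layer, no undamped branch connects the amplitude resonance to the breathing mode.

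| Regime | In-gap mode | Character |
|---|---|---|
| Weak coupling, fixed $0<\mu<\omega_z$ | None | Threshold resonance |
| Weak coupling, window (5) | Exactly one | Amplitude |
| Weak coupling, $\omega_z<E_F<3\omega_z$ | None | Intersubband resonance, $Q\approx4.6$ |
| Even and odd gaps equal, any coupling | At least one | Depends on coupling |
| Dilute, $E_b<2\omega_z$ | None | Pair-breaking continuum |
| Dilute, $E_b>2\omega_z$ | At least one | Breathing |

In conclusion, the subband structure of the fermions decides whether confinement binds the amplitude mode. The results suggest two measurements: the line should narrow as the density is tuned to just below the opening of the second subband, and with two occupied subbands its peak should lie above the pair-breaking onset.

The results have three limitations. First, the theory omits Hartree shifts and decay into phonons, so it does not give the residual width of a bound mode. Second, the weak-coupling numbers have corrections of order $1/L$, which are not small in Ref. [6]. The upper edge of (5) and the first row of the table rest on a small term that fluctuations [10] could outweigh. Third, at the experimental fillings we have not located the crossing, nor shown that the mode stays bound at every coupling between the crossing and the BEC limit.

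**References**

1. A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).
2. D. Phan and A. V. Chubukov, Phys. Rev. B **107**, 134519 (2023).
3. J. M. Blatt and C. J. Thompson, Phys. Rev. Lett. **10**, 332 (1963).
4. J.-P. Martikainen and P. Törmä, Phys. Rev. Lett. **95**, 170407 (2005).
5. A. M. Fischer and M. M. Parish, Phys. Rev. A **88**, 023612 (2013); arXiv:1408.0476.
6. C. R. Cabrera *et al.*, arXiv:2407.12645.
7. R. A. Barankov and L. S. Levitov, arXiv:0704.1292.
8. G. M. Bruun, Phys. Rev. A **90**, 023621 (2014).
9. J. Lorenzana and G. Seibold, Phys. Rev. Lett. **132**, 026501 (2024).
10. S. Tian, N. Tsuji, and D. Manske, arXiv:2604.15120.
11. M. Marciani, L. Fanfarillo, C. Castellani, and L. Benfatto, Phys. Rev. B **88**, 214508 (2013).
12. A. J. Leggett, Prog. Theor. Phys. **36**, 901 (1966).
13. G. Blumberg *et al.*, Phys. Rev. Lett. **99**, 227002 (2007); M. V. Klein, Phys. Rev. B **82**, 014507 (2010).
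14. T. Cea and L. Benfatto, Phys. Rev. B **94**, 064512 (2016).
15. J. R. Engelbrecht, M. Randeria, and C. A. R. Sá de Melo, Phys. Rev. B **55**, 15153 (1997).
16. D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).
17. V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).
18. P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).

---

# Supplementary Material

We set $\omega_z=1$ and work per unit area, so that $\sum_k=\rho\int d\epsilon$ with $\epsilon=k^2/2$ and $\rho=1/2\pi$. All decimal values are hand evaluations of the stated formulas.

## I. Microscopic model

### A. Zero-range kernel

We cut off the in-plane momentum at $K$, set $1/g=(K-1/a_{\rm 3D})/4\pi$, and let $K\to\infty$.

Let $\psi_j$ be the oscillator functions. We use the scalar product $\langle f,f'\rangle=(2\pi)^{-1/2}\int ff'dz$ and define $e_j=\sqrt{2\pi}\,\psi_j^2$. The diagonal matrix element of a field $f$ in subband $j$ is then $f_j=\langle e_j,f\rangle$. Gaussian integration gives

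$$
\langle e_0,e_0\rangle=1,\qquad\langle e_0,e_1\rangle=\tfrac12,\qquad\langle e_1,e_1\rangle=\tfrac34 . \tag{S1}
$$

In vacuum, the centre-of-mass and relative motions separate [5,16], and

$$
M_\omega/\rho=\langle p,t(2\mu+\omega)p\rangle+\langle q,t(2\mu-\omega)q\rangle .
$$

The operator $t$ is diagonal in the centre-of-mass levels $N$, of which $N=0$ is $e_0$. Its eigenvalues are

$$
t_N(E)=\Phi(N-E)-\Phi(E_b),\qquad
\Phi'(x)=\frac12\sum_{s\ge0}\binom{2s}{s}\frac{4^{-s}}{x+2s}>0 . \tag{S2}
$$

Thus $\Phi\simeq\frac12\ln x$ at small $x$, and $\Phi\propto\sqrt x$ at large $x$.

Every additional insertion of $\mu$, $\omega$ or $\Delta^2$ makes the momentum integrals converge. For $\omega<2E_g$, the full kernel therefore differs from the vacuum kernel at a fixed negative energy by a bounded operator. Since $t_N\to\infty$, its spectrum is discrete and bounded below.

### B. Ground state and static stability

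We need two facts: the ground state is unique, and the Goldstone mode is the only null vector of $M_0$. Related convexity arguments for lattice models appear in Ref. [17].

For states that are uniform in the plane, the grand potential is, up to a constant,

$$
\Omega=\int\frac{|\Delta|^2}{g}dz-\sum_k\int\frac{d\nu}{2\pi}\ln\det\big(1+G_0\Delta G_0^*\Delta^*\big),
$$

where $G_0(z,z')$ is the symmetric normal-state Green function at frequency $i\nu$. The determinant expands as

$$
\sum_n\frac1{n!^2}\int\big|\det G_0(z_i,z_j')\big|^2\prod_{i=1}^n\Delta^*(z_i)\Delta(z_i')\,dz_i\,dz_i' .
$$

Its modulus cannot decrease under $\Delta\to|\Delta|$, so we may take $\Delta\ge0$.

Now write

$$
\mathcal G=(i\nu-H_k)^{-1}=\begin{pmatrix}G&F\\F^*&-G^*\end{pmatrix},
$$

with $G$ symmetric and $F$ Hermitian. The off-diagonal block of the identity $[\sigma_z,\mathcal G]=\mathcal G[\sigma_z,H_k]\mathcal G$ gives

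$$
-F(z,z)=\int\big(|G(z,z')|^2+|F(z,z')|^2\big)\Delta(z')\,dz' . \tag{S3}
$$

The gap equation $\Delta(z)/g=-\sum_k\int\frac{d\nu}{2\pi}F(z,z)$ then shows that $\Delta>0$ everywhere.

Put $p=a+\varphi$ and $q=a-\varphi$, so that $a$ is the amplitude and $\varphi$ the phase component. At $\omega=0$ they decouple. The fermionic part of the second variation of $\Omega$ has the kernel $-2(|G|^2-|F|^2)$ for $a$ and $-2(|G|^2+|F|^2)$ for $\varphi$. We eliminate $1/g$ using the gap equation and (S3). With primes denoting the argument $z'$, the result is

$$
M_0[a=f\Delta]=\sum_k\int\frac{d\nu}{2\pi}\iint\Delta\Delta'\Big[|G|^2(f-f')^2+|F|^2(f+f')^2\Big], \tag{S4}
$$

$$
M_0[\varphi=f\Delta]=\sum_k\int\frac{d\nu}{2\pi}\iint\Delta\Delta'\big(|G|^2+|F|^2\big)(f-f')^2 . \tag{S5}
$$

The first form is strictly positive, and the second vanishes only for constant $f$. Each $k$ contributes a nonnegative amount, so both statements survive $K\to\infty$.

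For an arbitrary positive $\Delta$, the right side of (S4) is also the second derivative of $\Omega$ along a straight line in the variable $\Delta^2$. Indeed, on such a line $\dot\Delta=f\Delta$ and $\ddot\Delta=-f^2\Delta$, the term in $1/g$ is linear, and (S3) still holds. Hence $\Omega$ is strictly convex in $\Delta^2$.

The minimizer is therefore unique, even in $z$ and nondegenerate. It depends continuously on $\mu$ and $E_b$. Because the density increases strictly with $\mu$, it is also continuous at fixed density.

## II. Counting the modes

### A. Counting rule

The argument is of Birman-Schwinger type. For fixed $x=(p,q)\ne0$, Eq. (2) is strictly concave in $\omega$ on $[0,2E_g)$. Since $M_0(x)\ge0$, the ratio $M_\omega(x)/\omega$ decreases strictly. Each eigenvalue of $M_\omega$ therefore crosses zero at most once, downwards, and each crossing is an in-gap mode.

For the Goldstone vector $x=(\Delta,-\Delta)$ we have $Y=-X$ and $M_0(x)=0$. With $S=E_j+E_l$,

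$$
M_\omega(x)=-\sum\frac{2\omega^2X_{jl}^2}{S(S^2-\omega^2)}<0 .
$$

By Sec. I B, exactly one eigenvalue is negative at small $\omega$. Thus $\mathcal N+1$ is the number of negative eigenvalues as $\omega\to2E_g$.

Define $M_*(x)=\lim_{\omega\uparrow2E_g}M_\omega(x)$, allowing the value $-\infty$. If $M_\omega<0$ on a subspace, then $M_*<0$ there. Conversely, suppose that $M_*<0$ on a finite-dimensional subspace. The open sets $\{x:M_\omega(x)<0\}$ increase with $\omega$ and cover its unit sphere, so by compactness one of them covers it. Hence $\mathcal N+1$ is the largest dimension of a subspace on which $M_*<0$.

If $x\notin W^\perp$, then $X_{jj}\neq0$ at a point $\epsilon_0$ where $E_j=E_g$. Since $|\partial_\epsilon E_j|=|\int(u_j^2-v_j^2)dz|\le1$, the corresponding denominator at threshold is at most $2|\epsilon-\epsilon_0|$. The integral diverges, and $M_*(x)=-\infty$.

A negative subspace of $W^\perp$ therefore stays negative when $W$ is added to it. Conversely, any negative subspace meets $W^\perp$ with codimension at most $\dim W$. The largest dimension is $\dim W+n_*$, which proves Eq. (3).

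### B. Dilute and BEC limits

For $E_F\to0$ at fixed $E_b$, we have $\mu\to-E_b/2$ and $\Delta(z)\simeq\Delta_0e_0$. The number equation gives $E_F=\Delta_0^2\Phi'(E_b)$. The gap lies at $k=0$ in subband 0, so $2E_g\to E_b$ and $W$ tends to the span of $(e_0,0)$.

On $W^\perp$ the only singular channel has $X_{00}=O(\epsilon\Delta_0^2)$ and a denominator $\simeq2\epsilon$. Its contribution vanishes, so $M_*$ tends to the vacuum form. By (S2), its eigenvalues in units of $\rho$ are

- $\Phi(N)-\Phi(E_b)$ for $p$, with $N=2,4,\dots$;
- $\Phi(N+2E_b)-\Phi(E_b)>0$ for $q$, with $N=0,2,\dots$.

Unless $E_b$ is an even integer, $\mathcal N$ is thus the number of even $N$ with $0<N<E_b$. The frequencies follow from $t_N(\omega-E_b)=0$ and tend to $\omega=N$.

For $E_b\to\infty$ at fixed density, the theory reduces to a weakly interacting dimer condensate [18], with the same profile and number equation. Hence $\Delta_0^2=O(\sqrt{E_b})$. Eliminating $v$ from Eq. (1) gives the band minima $|\mu|+j+O(\Delta_0^2/|\mu|)$. The odd gap therefore exceeds the even gap by $1+O(E_b^{-1/2})$.

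### C. Crossing of the even and odd gaps

An odd quasiparticle has $u(0)=v(0)=0$. An even one has $u'(0)=v'(0)=0$. It cannot also vanish at the origin, because the differential equation would then force it to vanish identically. The vectors $(u^2,-v^2)$ of an even and an odd state are therefore linearly independent.

If the two gaps are equal, Eq. (3) gives $\mathcal N\ge1$. Then $M_\omega$ has two negative eigenvalues at some $\omega<2E_g$, and by continuity this persists in a neighbourhood of that coupling.

For $1<E_F<3$, the weak-coupling chemical potential is $\mu=(E_F+1)/2\in(1,2)$. Section III A shows that the odd gap $\Delta_1$ is then below the even gap $\Delta_0$. Section II B gives the opposite order in the BEC limit. Both gaps are continuous by Sec. I B, so they cross.

## III. Analytical results at weak coupling

### A. Reduction to two variables

Let $E_b\to0$ and $\omega=O(\Delta_0)$, with $\mu\in(0,2)$ bounded away from both endpoints. An even field couples only levels of equal parity. All pair channels other than $(0,0)$ and $(1,1)$ then have energies of order one and can be expanded in $\Delta_0$ and $\omega$.

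In channel $(j,j)$, the vertices are $X,Y=a_j\xi/E\pm\varphi_j$. We use the identity

$$
\frac{a_j^2+\varphi_j^2}{E}-\frac{X^2}{2E-2w}-\frac{Y^2}{2E+2w}
=\frac{(\Delta_j^2-w^2)a_j^2-w^2\varphi_j^2-2w\xi a_j\varphi_j}{E(E^2-w^2)} .
$$

It gives

$$
M_\omega/\rho=2\langle a,\mathcal Ka\rangle+2\langle\varphi,\mathcal K\varphi\rangle+m_0+m_1+O(\Delta_0), \tag{S6}
$$

where

$$
m_j=(\Delta_j^2-w^2)I_ja_j^2-w^2I_j\varphi_j^2-2wJ_ja_j\varphi_j,
$$

$$
\mathcal K=\Lambda+\mathcal R-\sum_{j=0,1}L_j|e_j\rangle\langle e_j|,\qquad
\Lambda=\tfrac12\ln\frac1{E_b},\qquad
L_j=\int_{j-\mu}^1\frac{d\xi}{2E}.
$$

The operator $\mathcal R$ collects the high-energy channels, including their Pauli blocking. It is bounded below and independent of the coupling.

By Sec. I B, $\Delta(z)$ is the lowest eigenvector of $\mathcal K$, with eigenvalue zero. At large $L$ we can treat $\mathcal R$ as a perturbation, so

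$$
\Lambda\Delta_i=\sum_j\langle e_i,e_j\rangle L_j\Delta_j
$$

up to relative corrections $O(1/L)$. With $r=\Delta_1/\Delta_0$ and $\ell=L_1/L_0$, Eq. (S1) yields

$$
2\ell r^2+(4-3\ell)r-2=0 . \tag{S7}
$$

A Fermi surface contributes $L_j\simeq L$, and a band edge at the Fermi level contributes $L/2$. The three cases are:

- Two occupied subbands: $\ell=1$ and $r=(\sqrt{17}-1)/4$.
- Subband opening, $\delta=O(\Delta_0)$: $\ell=1/2$ and $r=(\sqrt{57}-5)/4$.
- One occupied subband: $\ell=0$ and $r=1/2$.

All other eigenvalues of $\mathcal K$ are at least of order $L$. We call these directions stiff, and eliminating them changes the results by $O(1/L)$. The remaining fluctuations are $a=\beta\Delta(z)$ and $\varphi=\theta\Delta(z)$, for which

$$
M_\omega/\rho=\mathcal A\beta^2-w^2\mathcal B\theta^2-2w\mathcal C\beta\theta . \tag{S8}
$$

A mode therefore satisfies $\mathcal A\mathcal B+\mathcal C^2=0$, with $\theta/\beta=-\mathcal C/(w\mathcal B)$.

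The substitution $t=\xi/E$ evaluates the integrals. With $E_c=\sqrt{\delta^2+\Delta_1^2}$,

$$
I_0=\frac{2\arcsin(w/\Delta_0)}{w\sqrt{\Delta_0^2-w^2}},\qquad
I_1=\int_{\delta/E_c}^1\frac{dt}{\Delta_1^2-w^2+w^2t^2},\qquad
J_1=\frac{\operatorname{artanh}(w/E_c)}{w}. \tag{S9}
$$

The term $wJ_0=O(\Delta_0)$ is negligible.

### B. Response to trap modulation

A relative modulation $\alpha\sin\omega t$ of the trap frequency adds the potential $\alpha z^2\sin\omega t$. Per unit $\alpha$, it shifts subband $j$ by $U_j=j+\frac12$ and adds $-\Delta_jU_j/E$ to both $X$ and $Y$. The off-diagonal elements of $z^2$ give only a real background and a source for $\beta$ of relative size $O(L\Delta_0)$. Equation (S8) becomes

$$
M_\omega/\rho=\mathcal A\beta^2+\sum_j\Big[-b_j(U_j-w\theta)^2+2\Delta_j^2J_j\,\beta\,(U_j-w\theta)\Big].
$$

Making this stationary in $\theta$, with $U_1-U_0=1$, leaves

$$
M_\omega/\rho=\Big(\mathcal A+\frac{\mathcal C^2}{\mathcal B}\Big)\beta^2+\frac{2b_0\mathcal C}{\mathcal B}\beta-\frac{b_0b_1}{\mathcal B}.
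$$

The stationary value in $\beta$ is $-\chi/\rho$, which gives Eq. (4). The energy absorbed per period is $\pi\alpha^2\operatorname{Im}\chi$.

As a check, two occupied subbands have $b_j=2$ at $\omega=0$, so $\chi=\rho$. This is the static susceptibility of two ideal subbands that exchange particles at fixed total density.

### C. Two occupied subbands

Here $E_g=\Delta_1$, and $W^\perp$ is the set $\varphi_1=0$. Every phase fluctuation in this set is stiff. The only soft direction is $\beta$, and on it

$$
M_*/\rho=(\Delta_0^2-\Delta_1^2)\,b_0\,\beta^2>0 .
$$

Hence $\mathcal N=0$. The same argument applies to every $\delta\le0$.

For fixed $\mu\in(1,2)$, $\mathcal C$ is negligible and $b_j=2/\gamma(w/\Delta_j)$. This gives Eq. (6). For $x>1$, the continuation is

$$
\gamma(x)=\frac{x\sqrt{x^2-1}}{i\pi/2-\operatorname{arcosh}x}.
$$

With $r=0.7808$, the line shape takes the following values.

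| $\omega/2\Delta_0$ | 0.7808 | 0.835 | 0.900 | 0.938 | 1.000 | 1.040 |
|---|---|---|---|---|---|---|
| $\operatorname{Im}\chi/2\rho$ | 0 | 1.08 | 1.98 | 2.18 | 1.53 | 1.09 |

The maximum lies at 0.938, and the half-maximum points lie at 0.835 and 1.040. Therefore $Q\approx4.6$.

### D. Opening of the second subband

Let $0<\delta=O(\Delta_0)$, and measure energies in this subsection in units of $\Delta_0$. The even gap is 1 and the odd gap is $E_c$. They cross at $\delta_\times=\sqrt{1-r^2}=0.770$.

For $\delta>\delta_\times$, the threshold is $w=1$ and $W^\perp$ requires $\theta=0$. Then

$$
M_*/\rho=r^2(r^2-1)\,I_1\beta^2<0,
$$

so $\mathcal N=1$. At $\delta=\delta_\times$ we have $\dim W=2$ and no soft direction is left in $W^\perp$, so again $\mathcal N=1$.

For $0<\delta<\delta_\times$, the threshold is $w=E_c$ and $W^\perp$ requires $w\theta=-\delta\beta$. Setting $\beta=1$ in (S8) gives

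$$
M_*/\rho=(1-r^2-2\delta^2)\,I_0+2r^2\delta\int_\delta^\infty\frac{d\xi}{(\xi+\delta)\sqrt{\xi^2+r^2}} .
$$

The integral equals $E_c^{-1}\ln(1+E_c/\delta)$, and hence

$$
\frac{E_cM_*}{2\rho\,\delta}=r^2\ln\Big(1+\frac{E_c}{\delta}\Big)-\Big(2\delta-\frac{1-r^2}{\delta}\Big)\frac{\arcsin E_c}{\sqrt{1-E_c^2}} . \tag{S10}
$$

The right side is positive for $2\delta^2\le1-r^2$. Beyond that point it decreases strictly, and it tends to $-\infty$ at $\delta_\times$. It therefore has a single zero. Its values are $+0.09$ at $\delta=0.58$ and $-0.10$ at $\delta=0.60$, which gives the lower edge of (5).

At $\delta=\delta_\times$, Eq. (S9) gives $\mathcal A+\mathcal C^2/\mathcal B\approx+0.02$ at $w=0.986$ and $-0.008$ at $w=0.987$. The mode lies at $w\approx0.987$, where $\mathcal B\approx18.5$, $\mathcal C\approx1.03$ and $|\theta/\beta|\approx0.06$.

### E. One occupied subband

For $\delta\gg\Delta_0$, the threshold belongs to subband 0 and $m_0$ vanishes on $W^\perp$. We evaluate $M_*$ on the soft direction $a=y(z)\equiv\Delta(z)/\Delta_0$. Since $I_1\simeq1/2\delta^2$, the odd subband contributes

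$$
m_1\simeq-\frac{r^2(1-r^2)\Delta_0^2}{2\delta^2}.
$$

This is small, so we must also examine the terms dropped in (S6).

Write the pair field as $d\,y(z)$ and eliminate the levels $l=2,4,\dots$ from Eq. (1). To third order in $E$, $\xi$ and $d$, the equation for the spinor $\Psi$ of subband 0 is

$$
E(1+s_2d^2)\Psi=\Big\{\big[\xi(1-s_2d^2)+s_1d^2\big]\sigma_z+(d-\tau d^3)\sigma_x\Big\}\Psi . \tag{S11}
$$

Here $y_{ll'}=\int y\,\psi_l\psi_{l'}dz$ and

$$
s_n=\sum_{l\ge2}\frac{y_{0l}^2}{l^n},\qquad
\tau=\sum_{l,l'\ge2}\frac{y_{0l}\,y_{ll'}\,y_{l'0}}{l\,l'}=\int y\,\Big(\sum_{l\ge2}\frac{y_{0l}\psi_l}{l}\Big)^2dz>0 .
$$

*Order $\Delta_0$.* The only correction of this relative order in (S11) is $s_1d^2\sigma_z$. It is independent of $\xi$, so a time-dependent phase rotation removes it. This shifts $\varphi_0$ by $O(\Delta_0)$ and leaves the threshold value at zero. The other terms of order $\Delta_0$ in (S6) are linear in $\omega$ and couple $a$ to $\varphi$. On $W^\perp$, the field $\varphi$ is either $O(\Delta_0)$ or stiff, so these terms contribute only $O(\Delta_0^2)$.

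*Order $L\Delta_0^2$.* A factor $L$ can arise only from the range $\Delta_0\ll|\xi|\ll1$, where the frequency is negligible. By (S11), the logarithmic part of the energy of these states is

$$
-\rho\int\frac{d\xi}{2|\xi|}\,\frac{(d-\tau d^3)^2}{(1-s_2d^2)(1+s_2d^2)}=-\rho L\,\big(d^2-2\tau d^4+\dots\big).
$$

The gap equation is $\partial_d\Omega=0$, so the amplitude kernel can be written as $\partial_d^2\Omega-\partial_d\Omega/d$. Terms in $d^2$ drop out of this combination, and the quartic term gives $16\rho\tau L\Delta_0^2$.

For $\delta\ll L^{-1/2}$, the negative term $m_1$ dominates and $\mathcal N=1$. For $\delta\gtrsim L^{-1/2}$ we have $\ell\to0$, so $r\to1/2$ and $y\to e_0$. To leading order in each term,

$$
M_*/\rho\simeq\Delta_0^2\Big(16\,\tau L-\frac{3}{32\,\delta^2}\Big). \tag{S12}
$$

This changes sign at the upper edge of (5). It is positive for any fixed $\mu\in(0,1)$ as $L\to\infty$, so $\mathcal N=0$ there.

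For $y=e_0$, all terms of the series for $\tau$ are positive, and

$$
|y_{ll'}|=\frac{(l+l'-1)!!}{2^{(l+l')/2}\sqrt{l!\,l'!}} .
$$

Grouping them by $l+l'=4,6,8,\dots$ gives

$$
\tau=0.0117+0.0037+0.0011+0.0004+0.0001+\dots\approx0.017 .
$$
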